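\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Spectral analysis for two convolution equations]{Spectral Analysis Fails for Two Convolution Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 2$ we construct two test functions on $\RR^n$ whose
Laplace transforms have no common zero, but which both annihilate a
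nonzero entire function under convolution. Two is therefore the least
number of equations for which spectral analysis fails; Gurevich's 1975
counterexample has six. We deduce that spectral analysis holds for the
subspaces invariant under a compact subgroup of $O(n)$ exactly when the
subgroup is transitive on the sphere. We also give counterexamples with
two equations on the Heisenberg groups and on symmetric spaces of higher
rank.
\end{abstract}

\maketitle

\section{Introduction}

A system of homogeneous convolution equations on $\RR^n$ has the form
\[
\mu_1*f=\dots=\mu_N*f=0,
\]
where the $\mu_j$ are compactly supported distributions and $f$ is a
smooth function. Write $\widehat\mu(\zeta)=\langle\mu,e^{-\zeta\cdot x}\rangle$
for the Laplace transform of $\mu$. The {\em exponential}
$e^{\zeta\cdot x}$ solves the system if and only if $\zeta\in\CC^n$ is a
common zero of the $\widehat\mu_j$. One says that {\em spectral synthesis}
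holds for the system if every solution is a limit of exponential
polynomial solutions. The weaker property of {\em spectral analysis} asks
only that there be an exponential solution whenever there is a nonzero
solution.

Schwartz proved that both properties hold for every system when $n=1$
\cite{Schwartz}. In higher dimension they hold for one equation
\cite{Malgrange}, for differential equations \cite{Ehrenpreis,Palamodov},
and for slowly decreasing systems \cite{BT}. Gurevich \cite{Gurevich}
showed that both fail in general: he found two equations without spectral
synthesis, and six equations without spectral analysis. As far as we
know, it has remained open whether spectral analysis holds for systems of
two, three, four or five equations.

We close this gap by showing that it already fails for two.

\begin{theorem}\label{t:main}
Let $n\geq 2$ and $\varepsilon>0$. There are real-valued functions
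$\mu,\nu\in C_c^\infty(\RR^n)$ and a nonzero entire function $f$ of order
at most $1+\varepsilon$ such that $\widehat\mu$ and $\widehat\nu$ have no
common zero in $\CC^n$, and
\[
\mu*f=\nu*f=0.
\]
If $K\subset O(n)$ is a compact subgroup that is not transitive on the
unit sphere, then $\mu$, $\nu$ and $f$ can all be chosen $K$-invariant.
\end{theorem}

Neither the dimension nor the number of equations can be lowered, by the
theorems of Schwartz and Malgrange. Some growth of $f$ is also needed:
the Fourier transform of a tempered solution would be supported on the
common zeros, and so would vanish.

The functional $\alpha\mapsto(\alpha*f)(0)$ on the convolution algebra
$\mathcal E'(\RR^n)$ is continuous and nonzero, and it vanishes on the
ideal generated by $\mu$ and $\nu$. So an ideal with two generators and no
zeros need not be dense. In terms of deconvolution, two blurred copies of
a function need not determine it, even when no complex frequency is lost
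by both. Since $f$ is entire, spectral analysis also fails for two
convolution equations in the space of entire functions on $\CC^n$.

The last assertion of Theorem~\ref{t:main} gives a converse to a theorem
of Brown, Schreiber and Taylor. They proved that a closed subspace of
$C^\infty(\RR^n)$ that is invariant under all translations and rotations
is the closed span of the exponential polynomials in it \cite{BST}.

\begin{corollary}\label{c:transitive}
Let $n\geq2$ and let $K$ be a compact subgroup of $O(n)$. The following
are equivalent.
\begin{enumerate}
\item Every nonzero closed subspace of $C^\infty(\RR^n)$ that is invariant
under translations and under $K$ contains an exponential.
\item The group $K$ is transitive on the unit sphere.
\end{enumerate}
\end{corollary}

\begin{proof}
If $K$ is not transitive, the solution space in Theorem~\ref{t:main}
violates (1). Suppose that $K$ is transitive and that $V$ is a subspace as
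in (1). Some element of $V$ is nonzero at the origin, and its average over
$K$ is a nonzero radial function in $V$. By \cite{BST} the closed span of
the translates of this function contains a nonzero exponential polynomial.
The translates of that polynomial span a finite-dimensional space, and a
common eigenvector of the translations in this space is a multiple of an
exponential.
\end{proof}

On a homogeneous space the spherical functions take the place of the
exponentials. Schwartz's theorem extends to symmetric spaces of noncompact
type and rank one \cite{BS}, while Berenstein and Gay \cite{BG} used
Gurevich's work to show that it fails in higher rank. Two equations are
again enough, and the same is true on the Heisenberg group $\HH^n$.

\begin{theorem}\label{t:homogeneous}
Let $X=\cG/K$ be either a Riemannian symmetric space of noncompact type
and rank at least two, or the Heisenberg group $\HH^n$ with $n\geq1$,
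$\cG=\HH^n\rtimes U(n)$ and $K=U(n)$. There are $K$-bi-invariant functions
$\mu,\nu\in C_c^\infty(\cG)$ such that the system $f*\mu=f*\nu=0$ has a
nonzero continuous solution on $X$, but is not solved by any spherical
function, bounded or unbounded.
\end{theorem}

Both theorems come from one pair of entire functions of two variables.
The second variable will stand for the Laplacian, and the first for
another invariant differential operator.

\begin{theorem}[Sector Theorem]\label{t:sector}
For every integer $m\geq2$ there are entire functions $F(w,q)$ and
$G(w,q)$ with real Taylor coefficients, and constants $C,c>0$, with the
following properties.
\begin{enumerate}
\item[(a)] $F$ and $G$ have no common zero in $\CC^2$.
\item[(b)] With $L=\log(2+|w|)$, we have
\[
|F(w,q)|+|G(w,q)|\leq
\begin{cases}
C\exp\bigl(CL^{6m}+C|q|^{1/2}\bigr)&\text{for all }q\in\CC,\\
C\exp\bigl(CL^{6m}-c|q|^{2/5}\bigr)&\text{for real }q\leq0.
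\end{cases}
\]
\item[(c)] There is a holomorphic function $r$ on the sector
$|\arg q|<\pi/(2m)$ with $F(r(q),q)=0$. At the points of this sector where
$\re (q^m)\geq1$, it satisfies
\[
|r(q)|\leq C|q|^{2m}\qquad\text{and}\qquad
|G(r(q),q)|\leq Ce^{-\pi\re (q^m)}.
\]
\end{enumerate}
\end{theorem}

Part (c) says that the curve $F=0$ contains a half-plane, with coordinate
$t=q^m$, on which $G$ is divisible by the inner function $e^{-\pi t}$. The
idea that such a factor acts like a common zero at infinity is an old one.
It underlies the primary ideals at infinity of Nyman \cite{Nyman} and
Korenblum \cite{Korenblum}. The difficulty is to produce it with functions
of exponential type and no actual common zero, since two functions of two
variables usually do have common zeros. We choose the curve to be the
graph of a meromorphic function $r$ with very sparse poles. We then
prescribe $G$ on the curve to be $1/H$, where $H$ is an entire function of
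large order whose zeros are all placed, with high multiplicity, at those
poles.

Section~\ref{s:sector} contains the proof of the Sector Theorem.
Theorem~\ref{t:main} is derived from it in Section~\ref{s:main}, and
Theorem~\ref{t:homogeneous} in Section~\ref{s:homogeneous}.
Section~\ref{s:problems} lists some questions that remain.

\section{Proof of the Sector Theorem}\label{s:sector}

Fix $m\geq2$. In this section $C$ and $c$ denote positive constants that
depend only on $m$ and may change from line to line. Set
\[
t_k=k^{3m},\qquad \beta=1-\frac1{3m},\qquad \gamma=1-\frac1{6m}.
\]
Define positive integers $n_1,n_2,\dots$ by
$n_1+\dots+n_k=t_k+\lfloor t_k^\gamma\rfloor$, and let
$N(s)=\sum_{t_k\leq s}n_k$. The gaps on either side of $t_k$ are at most
$Ct_k^\beta$, and $s^\gamma$ is $1$-Lipschitz for $s\geq1$. Hence
\begin{equation}\label{e:counting}
n_k\leq Ct_k^\beta\qquad\text{and}\qquad
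|N(s)-s-s^\gamma|\leq Cs^\beta\quad\text{for all }s>0.
\end{equation}
In particular $n_k/t_k^2\leq Ck^{-3m-1}$, so the product
\[
P(t)=\prod_{k\geq1}\Bigl(1+\frac{t^2}{t_k^2}\Bigr)^{n_k}
\]
defines an even entire function. We need a lower bound for $P$. It is
proved by the classical method for canonical products with zeros on rays
\cite[Chapter~I]{Levin}. The term $s^\gamma$ in \eqref{e:counting} is there
to outweigh the error caused by collecting the zeros at so few points.

\begin{lemma}\label{l:product}
Let $0<\delta\leq1$. If $t\in\CC$ is at distance at least $\delta$ from
every zero of $P$, then
\[
\log|P(t)|\geq\pi|\re t|+c|t|^\gamma-C-C(1+|t|)^\beta\log(1/\delta).
\]
\end{lemma}

\begin{proof}
Since $P$ is even, we may assume that $\re t\geq0$. Suppose first that
$\re t\geq1$. Integration by parts gives
\[
\log|P(t)|=\re\int_0^\infty N(s)\,\frac{2t^2\,ds}{s(s^2+t^2)}.
\]
For $0<\alpha<2$ we have
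\[
\int_0^\infty s^\alpha\,\frac{2t^2\,ds}{s(s^2+t^2)}
=\frac{\pi t^\alpha}{\sin(\pi\alpha/2)}.
\]
We use this for $\alpha=1$ and $\alpha=\gamma$. As
$\re (t^\gamma)\geq\cos(\pi\gamma/2)|t|^\gamma$, it follows from
\eqref{e:counting} that
\[
\log|P(t)|\geq\pi\re t+c|t|^\gamma
-C\int_0^\infty\frac{s^{\beta-1}|t|^2}{|s^2+t^2|}\,ds.
\]
The ranges $s\leq|t|/2$ and $s\geq2|t|$ each contribute at most
$C|t|^\beta$ to the last integral. In the remaining range write
$|s^2+t^2|=|t+is|\,|t-is|$. The larger factor is at least $|t|$, and the
smaller is at least $\max(1,|s-|\im t||)$. This range therefore
contributes at most $C|t|^\beta\log(2+|t|)$. Since $\beta<\gamma$, we get
\begin{equation}\label{e:right}
\log|P(t)|\geq\pi\re t+c|t|^\gamma-C\qquad\text{for }\re t\geq1.
\end{equation}

Now suppose that $0\leq\re t<1$. We bound $\log|P(t+1)/P(t)|$ from above,
factor by factor. For $t_k>2|t|+2$ the quotient of the corresponding
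factors is $(1+(2t+1)/(t^2+t_k^2))^{n_k}$. These quotients contribute at
most
\[
C(1+|t|)\sum_{t_k>2|t|+2}\frac{n_k}{t_k^2}\leq C.
\]
Each of the other zeros $\tau=\pm it_k$ has multiplicity at most
$C(1+|t|)^\beta$, and contributes at most its multiplicity times
$\log(1+1/|t-\tau|)$. These zeros are distinct points of $i\ZZ$ of modulus
at most $2|t|+2$, and at most two of them are at distance less than $1$
from $t$. Thus
\[
\log|P(t+1)/P(t)|\leq
C(1+|t|)^\beta\bigl(\log(2+|t|)+\log(1/\delta)\bigr).
\]
Apply \eqref{e:right} to $t+1$ and use $\beta<\gamma$ once more.
\end{proof}

We can now define $F$. Let
\[
\Lambda=\{k^3\omega : k\geq1,\ \omega^{2m}=-1\},\qquad
S(q)=\prod_{\lambda\in\Lambda}\Bigl(1-\frac q\lambda\Bigr)
=\prod_{k\geq1}\Bigl(1+\frac{q^{2m}}{t_k^2}\Bigr).
\]
The entire function $H(q)=P(q^m)$ also has zero set $\Lambda$. We have
$\log|S(q)|\leq2m\sum_k\log(1+|q|/k^3)\leq C|q|^{1/3}$, so by Cauchy's
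estimate
\begin{equation}\label{e:S}
|S(q)|+|S'(q)|\leq C\exp(C|q|^{1/3}).
\end{equation}
To obtain decay on the negative axis we use a multiplier of Ingham's type
\cite{Ingham}:
\[
M(q)=\prod_{j\geq1}\frac{\sinh(j^{-5/4}\sqrt q)}{j^{-5/4}\sqrt q}
=\prod_{j,l\geq1}\Bigl(1+\frac{q}{\pi^2l^2j^{5/2}}\Bigr).
\]
It satisfies $|M(q)|\leq\exp(C|q|^{1/2})$. At $q=-y^2$ with $y\geq0$,
every factor of the first product has modulus at most $1$, and those with
$j\leq(y/e)^{4/5}$ have modulus at most $1/e$. So
$|M(q)|\leq C\exp(-c|q|^{2/5})$ for $q\leq0$. Put
\begin{equation}\label{e:F}
F(w,q)=M(q)\bigl(wS(q)-S'(q)\bigr).
\end{equation}
Because $1/3<2/5$, the bound \eqref{e:S} shows that $F$ satisfies both
inequalities in (b).

Let $\eta=1/(2m)$, and for $\lambda\in\Lambda$ let $D_\lambda$ be the open
disc with centre $\lambda$ and radius $\eta$. Since
$\sin(\pi/(2m))\geq2\eta$, distinct points of $\Lambda$ are at distance at
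least $4\eta$. The argument of $\lambda$ differs from $\pi$ by at least
$\pi/(2m)$, so $|\lambda-b|\geq2\eta\max(|\lambda|,|b|)$ for real
$b\leq0$. Consequently
\begin{equation}\label{e:negative}
|q-b|\geq\eta\max(1,|b|)\qquad\text{for }q\in D_\lambda\text{ and }b\leq0.
\end{equation}
In particular the discs are disjoint and miss the negative axis.

The next lemma shows that the curve $F=0$ approaches the line $q=\lambda$
at a rate that does not depend on $\lambda$. This is the reason for the
term $S'$ in \eqref{e:F}.

\begin{lemma}\label{l:disc}
There is a constant $C_0$ with the following property. Let
\[
\delta_w=\frac{\eta}{2(1+|w|+C_0)}.
\]
Then $|F(w,q)|\geq e^{-C|\lambda|}$ whenever $w\in\CC$,
$\lambda\in\Lambda$ and $|q-\lambda|\leq\delta_w$.
\end{lemma}

\begin{proof}
Let $|\lambda|=k^3$ and $q\in D_\lambda$. If $\lambda'\in\Lambda$ has
modulus $j^3$ with $j\neq k$, then
$|q-\lambda'|\geq|j^3-k^3|-\eta\geq j^2$. The other $2m-1$ points of
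modulus $k^3$ are at distance at least $3\eta$ from $q$. So there is a
constant $C_0$, independent of $\lambda$ and $q$, with
\[
\sum_{\lambda'\neq\lambda}\frac1{|q-\lambda'|}\leq C_0.
\]
By \eqref{e:negative}, the sum of $1/|q-b|$ over the zeros $b$ of $M$,
counted with multiplicity, is bounded as well. Write
$S(q)=(q-\lambda)S_\lambda(q)$. Applying the inequality
$|1-q/b|^{-1}\leq\exp(|q|/|q-b|)$ to each zero $b$ of $MS_\lambda$ gives
\[
|M(q)S_\lambda(q)|\geq|\lambda|^{-1}e^{-C|q|}\geq e^{-C|\lambda|}.
\]
Finally,
\[
F(w,q)=M(q)S_\lambda(q)
\Bigl[(q-\lambda)\Bigl(w-\sum_{\lambda'\neq\lambda}\frac1{q-\lambda'}\Bigr)-1\Bigr],
\]
and the expression in square brackets has modulus at least $1/2$ when
$|q-\lambda|\leq\delta_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sector}]
For $\lambda\in\Lambda$ let $R_\lambda(w,q)$ be the principal part of
$1/(H(q)F(w,q))$ at $q=\lambda$. The value
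$F(w,\lambda)=-M(\lambda)S'(\lambda)$ is nonzero and independent of $w$,
so $R_\lambda$ is a polynomial in $w$ and $1/(q-\lambda)$. By
Lemma~\ref{l:disc}, for $q\notin D_\lambda$ we have
\[
R_\lambda(w,q)=\frac1{2\pi i}\int_{|z-\lambda|=\delta_w}
\frac{dz}{H(z)F(w,z)(q-z)}.
\]
Let $z$ be a point of this circle. Each number $z^m\pm it_k$ is a product
of $m$ factors $z-\lambda'$ with $\lambda'\in\Lambda$, so it has modulus at
least $\delta_w^m$. We also have $|\lambda|/2\leq|z|\leq2|\lambda|$ and
$1+\log(1/\delta_w)\leq CL$. Lemma~\ref{l:product} now gives
\[
\log|H(z)|\geq c|\lambda|^{m-1/6}-C|\lambda|^{m-1/3}L.
\]
Since $|q-z|\geq\eta/2\geq\delta_w$ and $|\lambda|\leq|\lambda|^{m-1/3}$,
this and Lemma~\ref{l:disc} imply
\[
|R_\lambda(w,q)|\leq
\exp\bigl(-c|\lambda|^{m-1/6}+C|\lambda|^{m-1/3}L\bigr).
\]
If $|\lambda|^{1/6}\geq2CL/c$, the second term in the exponent is at most
half the modulus of the first. Otherwise it is at most a constant times
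$L^{6m-1}$. With new constants we therefore have
\begin{equation}\label{e:R}
|R_\lambda(w,q)|\leq\exp\bigl(-c|\lambda|+CL^{6m}\bigr)
\qquad\text{for }q\notin D_\lambda.
\end{equation}

It follows that $R=\sum_\lambda R_\lambda$ is holomorphic on
$\CC\times(\CC\setminus\Lambda)$, and that $R-R_\lambda$ is holomorphic on
$\CC\times D_\lambda$. Define
\begin{equation}\label{e:G}
G=\frac1H-FR=F\cdot\Bigl(\frac1{HF}-R\Bigr).
\end{equation}
Near any point $(w,\lambda)$ the function $F$ has no zeros, so
$1/(HF)-R_\lambda$ extends holomorphically there. Hence $G$ is entire. The
construction commutes with complex conjugation, so $F$ and $G$ have real
Taylor coefficients.

If $F(w,q)=0$, then $q\notin\Lambda$, and so $G(w,q)=1/H(q)\neq0$. This
proves (a).

Suppose that $q$ lies in none of the discs $D_\lambda$. Then
$|R(w,q)|\leq C\exp(CL^{6m})$ by \eqref{e:R}, and Lemma~\ref{l:product}
with $\delta=\eta^m$ gives $|1/H(q)|\leq Ce^{-c|q|}$. By \eqref{e:G}, the
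bounds in (b) for $F$ imply the same bounds for $G$ at such points. These
points include the negative axis. The first bound extends to each
$D_\lambda$ by the maximum principle in $q$. This proves (b).

For (c), take $r=S'/S$. It is holomorphic on the open sector, which
contains no point of $\Lambda$, and $F(r(q),q)=0$. Let $t=q^m$ and suppose
that $\re t\geq1$. Both numbers $|t\pm it_k|$ are at least $1$, and one of
them is at least $t_k$. Thus
\[
|r(q)|=\Bigl|\sum_{k\geq1}\frac{2mq^{2m-1}}{t^2+t_k^2}\Bigr|\leq C|q|^{2m}.
\]
Finally $G(r(q),q)=1/P(t)$, and \eqref{e:right} gives the last inequality.
\end{proof}

\begin{remark}
Equation~\eqref{e:G} can be read as the B\'ezout identity
$(HR)\,F+H\,G=1$, whose coefficients are entire. It does not force the
solutions of our equations to vanish, because $H$ grows too fast to be the
symbol of a compactly supported distribution.
\end{remark}

\section{Proof of the Main Theorem}\label{s:main}

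Fix $m\geq2$, and let $F$, $G$ and $r$ be as in Theorem~\ref{t:sector}.
For $\re t>0$ we write $q=t^{1/m}$, using principal branches throughout,
and we set
\[
g(t)=G(r(q),q).
\]
From now on constants may also depend on the other data that have been
fixed. The solutions are built from the following lemma, which we state so
that it can be used again in Section~\ref{s:homogeneous}.

\begin{lemma}\label{l:contour}
Let $X$ be a manifold with a base point $o$, and let $A$ and $B$ be
integral operators on $C(X)$ with continuous, properly supported kernels.
Let $E(t,x)$ be continuous on $\{\re t>0\}\times X$ and holomorphic in
$t$. Assume that
\begin{enumerate}
\item[(i)] $AE(t,\cdot)=0$ and $BE(t,\cdot)=g(t)E(t,\cdot)$,
\item[(ii)] $|E(t,x)|\leq C\exp(C|t|^{1/(2m)})$ for $\re t\geq1$, locally
uniformly in $x$, and
\item[(iii)] $E(t,o)$ is a nonzero constant.
\end{enumerate}
Then
\begin{equation}\label{e:f}
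f(x)=\frac1{2\pi i}\int_{\re t=1}e^{t-\sqrt t}\,E(t,x)\,dt
\end{equation}
is a continuous function with $Af=Bf=0$ and $f(o)\neq0$.
\end{lemma}

\begin{proof}
In the right half-plane $|e^{-\sqrt t}|\leq\exp(-|t|^{1/2}/\sqrt2)$. As
$1/(2m)\leq1/4$, the integral converges absolutely and locally uniformly
in $x$, and we may apply $A$ and $B$ under the integral sign. This gives
$Af=0$ and
\[
Bf(x)=\frac1{2\pi i}\int_{\re t=1}e^tg(t)\,e^{-\sqrt t}\,E(t,x)\,dt.
\]
By Theorem~\ref{t:sector}(c), the function $e^tg(t)$ is bounded on the
whole half-plane $\re t\geq1$. The integrand is therefore holomorphic and
$O(\exp(-|t|^{1/2}/2))$ there. Closing the contour with large semicircles
on the right shows that $Bf(x)=0$.

The function $e^{-\sqrt t}$ is the Laplace transform of
$e^{-1/(4s)}/(2\sqrt\pi s^{3/2})$ on $s>0$. Laplace inversion at $s=1$
gives $f(o)=E(1,o)\,e^{-1/4}/(2\sqrt\pi)\neq0$.
\end{proof}

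Call an entire function on $\CC^n$ a {\em Paley--Wiener function} if it
has exponential type and decreases faster than every power on $i\RR^n$. By
the Paley--Wiener--Schwartz theorem, these are exactly the Laplace
transforms of the elements of $C_c^\infty(\RR^n)$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The trivial group is not transitive, so it is enough to prove the
statement with $K$. Choose $m\geq2$ with $m/(m-1)\leq1+\varepsilon$.

Take two unit vectors in different $K$-orbits. By the Weierstrass
approximation theorem there is a real polynomial that is positive on one
of these orbits and negative on the other. Average it over $K$, choose a
homogeneous component that takes different values at the two vectors, and
multiply by a power of $x\cdot x$. We obtain a real $K$-invariant
homogeneous polynomial $p$ of degree $d\geq4m$ that is not constant on the
unit sphere. Define
\[
\widehat\mu(\zeta)=F(p(\zeta),\zeta\cdot\zeta),\qquad
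\widehat\nu(\zeta)=G(p(\zeta),\zeta\cdot\zeta).
\]
We have $\log(2+|p(\zeta)|)\leq C\log(2+|\zeta|)$, and
$\zeta\cdot\zeta=-|\zeta|^2$ on $i\RR^n$. So these are Paley--Wiener
functions by Theorem~\ref{t:sector}(b). They have real Taylor coefficients
and are $K$-invariant, so they are the transforms of real $K$-invariant
functions $\mu,\nu\in C_c^\infty(\RR^n)$. They have no common zero by
Theorem~\ref{t:sector}(a).

It remains to find $f$. Since $n\geq2$, there are orthonormal vectors
$e,e'\in\RR^n$ such that $p$ is not constant on the unit circle in their
span. For $z\in\CC^*$ put
\[
v(z)=\frac{z+z^{-1}}2\,e+\frac{z-z^{-1}}{2i}\,e',
\]
so that $v(z)\cdot v(z)=1$. The Laurent polynomial $p(v(z))$ is real and
nonconstant on $|z|=1$. It thus has the form
$\sum_{j=-\ell}^{\ell}c_jz^j$ with $\ell\geq1$ and
$c_{-\ell}=\overline{c_\ell}\neq0$. For every $u\in\CC$ the equation
$p(v(z))=u$ has $2\ell$ roots in $\CC^*$, counted with multiplicity, and
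these roots stay in a compact subset of $\CC^*$ while $u$ is bounded.

For $\re t>0$ let $z_1,\dots,z_{2\ell}$ be the roots for
$u=r(q)/q^{d/2}$, and let $\zeta_j=q^{1/2}v(z_j)$. Then
\begin{equation}\label{e:zeta}
\zeta_j\cdot\zeta_j=q\qquad\text{and}\qquad p(\zeta_j)=r(q),
\end{equation}
so $\widehat\mu(\zeta_j)=0$ and $\widehat\nu(\zeta_j)=g(t)$. When
$\re t\geq1$ the number $u$ is bounded, by Theorem~\ref{t:sector}(c) and
the inequality $d\geq4m$. Hence
\begin{equation}\label{e:zetabound}
|\zeta_j|\leq C|t|^{1/(2m)}\qquad\text{for }\re t\geq1.
\end{equation}
Set
\[
E(t,x)=\sum_{j=1}^{2\ell}e^{\zeta_j\cdot x}.
\]
The sum runs over all the roots, so it is holomorphic in $t$ by the
residue theorem. By \eqref{e:zeta} and \eqref{e:zetabound},
Lemma~\ref{l:contour} applies with $X=\RR^n$, with $o=0$, and with $A$ and
$B$ the convolutions by $\mu$ and $\nu$. It gives a nonzero solution $f$.

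The integral \eqref{e:f} converges locally uniformly for $x\in\CC^n$, so
$f$ is entire. By Young's inequality,
\[
|f(x)|\leq C\int_{\re t=1}
\exp\bigl(C|x|\,|t|^{1/(2m)}-|t|^{1/2}/\sqrt2\bigr)\,|dt|
\leq C\exp\bigl(C|x|^{m/(m-1)}\bigr).
\]
Finally we replace $f(x)$ by its average $\int_Kf(kx)\,dk$. This preserves
the bound and the value $f(0)\neq0$. It also preserves the two equations,
because $\mu$ and $\nu$ are $K$-invariant.
\end{proof}

\begin{example}
Take $n=m=2$ and $p(\zeta)=\zeta_1^8$. Then
$S(q)=\prod_k(1+q^4/k^{12})$ and $r=S'/S$. The two kernels are obtained by
substituting $w=\zeta_1^8$ and $q=\zeta_1^2+\zeta_2^2$ in \eqref{e:F} and
\eqref{e:G}. Up to a constant factor, the solution is
\[
f(x_1,x_2)=\int_{\re t=1}e^{t-\sqrt t}\sum_{\tau^8=r(\sqrt t)}
e^{\tau x_1}\cosh\Bigl(x_2\sqrt{\sqrt t-\tau^2}\Bigr)\,dt,
\]
which has order at most two. Every exponential in the integrand solves the
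first equation. None of them solves the second, which holds only after
integration.
\end{example}

\section{Symmetric spaces and Heisenberg groups}\label{s:homogeneous}

We now prove Theorem~\ref{t:homogeneous}. In both cases $o$ denotes the
identity coset in $X=\cG/K$.

\begin{proof}[Proof of Theorem~\ref{t:homogeneous} for symmetric spaces]
Let $n\geq2$ be the rank. Identify the dual of a Cartan subspace with
$\RR^n$, so that the Weyl group $W$ is a finite subgroup of $O(n)$. Index
the spherical functions $\varphi_\zeta$ by $\zeta\in\CC^n$, with the
unitary principal series corresponding to $\zeta\in i\RR^n$.

We use two results from \cite[Chapter~IV]{Helgason}. By Harish-Chandra's
integral formula, $\varphi_\zeta(x)$ is jointly continuous and entire in
$\zeta$, with $\varphi_\zeta(o)=1$ and
$|\varphi_\zeta(x)|\leq Ce^{C|\zeta|}$ locally uniformly in $x$. By the
Paley--Wiener theorem of Helgason and Gangolli, for every $W$-invariant
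Paley--Wiener function $\Phi$ there is a $K$-bi-invariant
$\alpha\in C_c^\infty(\cG)$ with
$\varphi_\zeta*\alpha=\Phi(\zeta)\varphi_\zeta$ for all $\zeta$.

The finite group $W$ is not transitive on the sphere. Choose $p$ and the
points $\zeta_j$ for this group as in the proof of Theorem~\ref{t:main}.
Let $\mu$ and $\nu$ be the functions on $\cG$ that correspond to
$F(p(\zeta),\zeta\cdot\zeta)$ and $G(p(\zeta),\zeta\cdot\zeta)$. No
spherical function is annihilated by both. By \eqref{e:zeta} and
\eqref{e:zetabound}, Lemma~\ref{l:contour} applies to
$E(t,x)=\sum_j\varphi_{\zeta_j}(x)$ and gives a nonzero solution.
\end{proof}

For the Heisenberg group we use coordinates $(z,s)\in\CC^n\times\RR$, with
$z_j=x_j+iy_j$, and the left-invariant vector fields
\[
X_j=\partial_{x_j}-\tfrac12y_j\partial_s,\qquad
Y_j=\partial_{y_j}+\tfrac12x_j\partial_s,\qquad T=\partial_s.
\]
Declaring them orthonormal gives a complete $\cG$-invariant Riemannian
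metric, with Laplacian $\Delta=\sum_j(X_j^2+Y_j^2)+T^2$. The spherical
functions are the $U(n)$-invariant joint eigenfunctions of $T$ and
$\Delta$ that equal $1$ at $o$. Let $D=T^{4m}$. We obtain the two kernels
by substituting $D$ and $\Delta$ into $F$ and $G$, using the wave equation
method of Cheeger, Gromov and Taylor \cite{CGT}.

\begin{lemma}\label{l:wave}
Let $Q(w,q)$ be an entire function that satisfies the bounds in
Theorem~\ref{t:sector}(b). There is a $\cG$-invariant integral operator
$Q(D,\Delta)$ on $\HH^n$ whose kernel is smooth and supported within a
bounded distance of the diagonal, such that
$Q(D,\Delta)\varphi=Q(w,q)\varphi$ for every smooth function $\varphi$
with $D\varphi=w\varphi$ and $\Delta\varphi=q\varphi$.
\end{lemma}

\begin{proof}
Write $Q(w,q)=\sum_{j\geq0}Q_j(q)w^j$. Cauchy's estimate on the circle
$|w|=\exp(j^{1/(6m)})$ gives
\[
|Q_j(q)|\leq\varepsilon_je^{C|q|^{1/2}}\quad(q\in\CC),\qquad
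|Q_j(-y^2)|\leq\varepsilon_je^{-c|y|^{4/5}}\quad(y\in\RR),
\]
where $\varepsilon_j=C\exp(Cj-j^{1+1/(6m)})$. By the Paley--Wiener theorem
in one variable,
\[
Q_j(q)=\int b_j(\sigma)\cosh(\sigma\sqrt q)\,d\sigma
\]
for even smooth functions $b_j$ supported in an interval $[-a,a]$ that
does not depend on $j$. The spectral theorem then gives
$Q_j(\Delta)=\int b_j(\sigma)\cos(\sigma\sqrt{-\Delta})\,d\sigma$. Waves
on a complete manifold travel with unit speed, so the kernel of
$Q_j(\Delta)$ is supported within distance $a$ of the diagonal, and this
formula extends to all smooth functions. If $\Delta\varphi=q\varphi$, then
$\cos(\sigma\sqrt{-\Delta})\varphi=\cosh(\sigma\sqrt q)\varphi$ by
uniqueness for the wave equation. So $Q_j(\Delta)\varphi=Q_j(q)\varphi$.

The flow of $T$ consists of isometries, so $T$ commutes with all functions
of $\Delta$. In $L^2$ we have $\|Tu\|^2\leq\langle-\Delta u,u\rangle$, and
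therefore $\|D^ju\|\leq\|\Delta^{2mj}u\|$. For each $l\geq0$ it follows
that
\begin{align*}
\bigl\|(1-\Delta)^lD^jQ_j(\Delta)(1-\Delta)^l\bigr\|
&\leq\varepsilon_j\sup_{y\geq0}\,(1+y^2)^{2l+2mj}e^{-cy^{4/5}}\\
&\leq\varepsilon_j\exp\bigl(C_l(1+j)\log(2+j)\bigr).
\end{align*}
The right side is summable in $j$. By local elliptic regularity and the
Sobolev embedding theorem, the kernels of the operators $D^jQ_j(\Delta)$
are smooth and their sum converges in $C^\infty(\HH^n\times\HH^n)$. Each
of them is $\cG$-invariant and supported within distance $a$ of the
diagonal. The sum $Q(D,\Delta)=\sum_jD^jQ_j(\Delta)$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:homogeneous} for Heisenberg groups]
Let $A=F(D,\Delta)$ and $B=G(D,\Delta)$. By Lemma~\ref{l:wave} these
operators are right convolutions by $K$-bi-invariant functions
$\mu,\nu\in C_c^\infty(\cG)$. Since $F$ and $G$ have no common zero, no
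spherical function is annihilated by both.

On $U(n)$-invariant functions
$\Delta=\Delta_z+(1+|z|^2/4)\partial_s^2$. Given $q,\tau\in\CC$, put
$V(\rho)=q-\tau^2(1+\rho^2/4)$ and solve
\[
\psi(\rho)=1+\int_0^\rho\sigma^{1-2n}\int_0^\sigma
u^{2n-1}V(u)\psi(u)\,du\,d\sigma
\]
by iteration. The $j$th term of the resulting series is a polynomial in
$\rho^2$, $q$ and $\tau$. Even for complex $\rho$, its modulus is at most
$(h|\rho|^2)^j/(2j)!$, where $h=|q|+|\tau|^2(1+|\rho|^2/4)$. So $\psi$ is
entire in $(\rho^2,q,\tau)$, and $|\psi(\rho)|\leq\cosh(|\rho|\sqrt h)$.
The function
\[
\varphi_{q,\tau}(z,s)=e^{\tau s}\psi(|z|)
\]
is smooth, equals $1$ at $o$, and satisfies
$\Delta\varphi_{q,\tau}=q\varphi_{q,\tau}$ and
$T\varphi_{q,\tau}=\tau\varphi_{q,\tau}$. On each compact set it is
bounded by $\exp(C|q|^{1/2}+C|\tau|)$.

Now let $q=t^{1/m}$, and let $E(t,\cdot)$ be the sum of
$\varphi_{q,\tau}$ over the $4m$ roots of $\tau^{4m}=r(q)$, counted with
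multiplicity. This is holomorphic in $t$, and $E(t,o)=4m$. Condition (i)
of Lemma~\ref{l:contour} holds by Lemma~\ref{l:wave}. Condition (ii) holds
because $|\tau|\leq C|q|^{1/2}$ for $\re t\geq1$, by
Theorem~\ref{t:sector}(c). Lemma~\ref{l:contour} thus gives a nonzero
solution.
\end{proof}

\section{Open Problems}\label{s:problems}

\begin{description}
\item[Solutions of exponential growth] The solutions in
Theorem~\ref{t:main} have order as close to one as we like. Can two
equations with no exponential solution have a nonzero solution that is
$O(e^{C|x|})$ on $\RR^n$?

\item[Geometric kernels] Can $\mu$ and $\nu$ be chosen nonnegative? Can
they be the indicator functions of two bounded sets, as in the Pompeiu
problem?

\item[Other Gelfand pairs] Let $(\cG,K)$ be a Gelfand pair with $\cG/K$
connected and noncompact. For which pairs does every nonzero closed
invariant subspace of $C(\cG/K)$ contain a spherical function? For the
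spaces treated here, the answer depends on whether $K$ is transitive on
the unit sphere of the tangent space at $o$.
\end{description}

\end{document}
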